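\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ell}{\mathcal{L}(V_{0},V_{1})}

\begin{document}

\title{Homogeneous Spaces with Arbitrary Stable Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogeneous space, isometry, Miller splitting, Hodgkin spectral sequence, Koszul complex}
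\subjclass{55P42, 57T15, 55N15, 19L47}

\begin{abstract} Miller's theorem splits a Stiefel manifold stably into Thom spaces over Grassmannians. We show that the summands of general homogeneous spaces admit no comparable description. After inverting $2$, every finite spectrum is, up to suspension, a retract of the quotient of a simply connected compact Lie group by a torus. With coefficients in complex cobordism the corresponding statement holds integrally, and the homogeneous space is then a bundle of spaces of isometries. We deduce that Hodgkin's spectral sequence for the $K$--theory of a homogeneous space can fail to collapse at any prime. We also deduce that the equivariant $K$--theory of the space of isometries between two representations is not in general the homology of the associated Koszul complex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Introduction}

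Let $G$ be a compact connected Lie group and let $H$ be a closed subgroup. This paper asks how complicated the stable homotopy type of $G/H$ can be.

The model examples are the Stiefel manifolds. Write $\Ell$ for the space of linear isometries between two Hermitian spaces. Miller \cite{Miller} proved that there is a stable splitting
\[
\mathcal{L}(\Complex^{d},\Complex^{d+t})_{+}\simeq\bigvee_{k=0}^{d}G_{k}(\Complex^{d})^{\Hom(\xi,\Complex^{t})\oplus s(\xi)},
\]
where $\xi$ is the tautological bundle over the Grassmannian and $s(\xi)$ is its bundle of self-adjoint endomorphisms. Equivariant forms of this result are due to Crabb \cite{Crabb}, Ullman \cite{Ullman} and Schwede \cite{Schwede}. A general homogeneous space is also well behaved in ordinary cohomology. If $BG$ and $BH$ have polynomial integral cohomology, then the Eilenberg--Moore spectral sequence converging to $H^{*}(G/H)$ collapses \cite{GM,HMS,Munkholm}. One might therefore expect the stable summands of homogeneous spaces to form a restricted class. Our main result is that, away from $2$, there is no restriction at all.

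\begin{theorem*}\label{IntroOdd} Let $P$ be a finite spectrum. There are a simply connected compact Lie group $G$, a torus $T\leqslant G$ and an integer $s$ such that $\Sigma^{s}P[1/2]$ is a retract of $\Sigma^{\infty}(G/T)_{+}[1/2]$.
\end{theorem*}

For example, every element of odd order in the stable stems is the attaching map of a two-cell summand of a homogeneous space, after inverting $2$. The group $G$ is a product of spin groups, and both $G$ and $T$ are read off explicitly from a triangulation of a dual of $P$.

A second construction uses spaces of isometries in place of spin groups. It includes the prime $2$, at the cost of working with modules over complex cobordism.

\begin{theorem*}\label{IntroMU} Let $P$ be a finite spectrum. There are a product $G$ of unitary and special unitary groups, a closed connected subgroup $H$ and an integer $s$ such that $MU\wedge\Sigma^{s}P$ is a retract of $MU\wedge(G/H)_{+}$ as an $MU$--module.
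\end{theorem*}

We apply this to $K$--theory. When $\pi_{1}(G)$ is torsion free there is a spectral sequence
\[
\Tor^{R(G)}_{*}(R(H),\Z)\Longrightarrow K^{*}(G/H),
\]
due to Hodgkin \cite{Hodgkin}; see \cite{McLeod} for convergence. It collapses when $H$ is trivial and when $H$ is connected of maximal rank \cite{Pittie}. Collapse in general would be the $K$--theoretic counterpart of the Eilenberg--Moore collapse theorem above. For a finitely generated abelian group $M$ put $d_{p}(M):=\dim_{\Fp}M/pM$, a number which cannot increase on passing to a subquotient.

\begin{theorem*}\label{IntroHodgkin} Let $p$ be a prime and let $c\geqslant 1$. There are a compact connected Lie group $G$ with torsion free fundamental group, a closed connected subgroup $H$ and an integer $i$ such that
\[
d_{p}\bigl(\Tor_{i}^{R(G)}(R(H),\Z)\bigr)>c\cdot d_{p}\bigl(K^{*}(G/H)\bigr).
\]
In particular Hodgkin's spectral sequence for $G/H$ does not collapse, even after localization at $p$.
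\end{theorem*}

To our knowledge collapse for homogeneous spaces has usually been quoted as a theorem of Snaith \cite{Snaith}. We have not compared our examples with the precise hypotheses or the proof given there. Theorem~\ref{IntroHodgkin} shows that no collapse theorem can cover all closed connected subgroups, and its proof computes the two sides of the inequality separately.

Our last result concerns the equivariant setting of \cite{Ullman}. Let $V_{0}$ and $V_{1}$ be representations of $G$. For a representation $V$ of dimension $d$ let $f_{V}(z):=\sum_{k}(-1)^{k}\lambda^{k}(V)z^{d-k}\in R(G)[z]$. Ullman builds a tower for $\Ell_{+}$ whose layers resemble Miller's summands, and shows that its bottom attaching map vanishes in $K$--theory exactly when $f_{V_{0}}$ divides $f_{V_{1}}$. Let $\Kos(V_{0},V_{1})$ be the Koszul complex over $R(G)$ on the $\dim(V_{0})$ coefficients of the remainder of $f_{V_{1}}$ modulo $f_{V_{0}}$. Its homology is the natural algebraic candidate for $K_{G}^{*}(\Ell)$. This candidate is wrong, even up to extensions.

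\begin{theorem*}\label{IntroIsometries} There are a torus $G$ and representations $V_{0}$ and $V_{1}$ such that some homology module of $\Kos(V_{0},V_{1})$ is not a subquotient of the $R(G)$--module $K_{G}^{*}(\Ell)$.
\end{theorem*}

The starting point is an old observation from commutative algebra, namely that multigraded pieces of Koszul complexes on monomials are chain complexes of simplicial complexes \cite{Hochster,RR}. A topological version is the stable splitting of moment-angle complexes by Bahri, Bendersky, Cohen and Gitler \cite{BBCG}, and Bosio and Meersseman \cite{BM} used the algebraic version to find moment-angle manifolds with arbitrary torsion. Section~\ref{Cube} is modelled on these results. Moment-angle manifolds are not in general homogeneous, however, and the main task here is to impose monomial relations using only homogeneous bundles. This introduces unwanted cells, which we separate off by adding one extra sphere to the base for each relation. The closest earlier result on homogeneous spaces that we know is due to Mitchell \cite{Mitchell}, who found finite complexes of each chromatic type as summands of quotients of classical groups by finite subgroups.

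Section~\ref{Conventions} fixes notation and collects some elementary lemmas. In Section~\ref{Cube} we attach a spectrum to each flag complex and find the dual of the complex inside it. Section~\ref{Spin} proves Theorem~\ref{IntroOdd}. Section~\ref{Isometries} proves Theorem~\ref{IntroMU}, and Section~\ref{Ktheory} proves Theorems~\ref{IntroHodgkin} and~\ref{IntroIsometries}. We do not know whether Theorem~\ref{IntroOdd} holds without inverting $2$, and Section~\ref{Two} explains where the method stops.

\section{Conventions}\label{Conventions}

We work in the $\infty$--category of spectra and omit $\Sigma^{\infty}$ from the notation for based spaces. The sphere spectrum is $\Sph$ and the Spanier--Whitehead dual of $P$ is $DP$. We call $P$ a retract of $Q$ if there are maps $P\to Q\to P$ whose composite is an equivalence. Retracts are preserved by all functors and by smash products. The notation $K^{*}$ means $K^{0}\oplus K^{1}$.

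A spectrum over a space $B$ is a functor from $B$ to spectra; see \cite{ABG} or \cite{MS}. Smash products, fibres and cofibres of these are formed fibrewise. We write $\int_{B}$ for the colimit, which is an exact functor. A fibration $X\to B$ has a fibrewise suspension spectrum $\Sph_{B}[X]$, and
\[
\textstyle\int_{B}\Sph_{B}[X]\simeq X_{+},\qquad \Sph_{B}[X\times_{B}X']\simeq\Sph_{B}[X]\wedge\Sph_{B}[X'].
\]
An ordinary spectrum is regarded as a constant spectrum over $B$. A map $P\to Q$ over $B$ between constant spectra is the same thing as a map $B_{+}\wedge P\to Q$.

If $\mathcal{E}$ is a spectrum over $B$, then the fibrewise function spectrum $F(\mathcal{E},MU)$ is an $MU$--module over $B$ whose spectrum of sections is $F(\int_{B}\mathcal{E},MU)$. On spectra with finite fibres this construction takes smash products to smash products over $MU$. For $c\in MU^{j}(B)$ we write $MU/c$ for the cofibre of the corresponding map $\Sigma^{-j}MU\to MU$ over $B$.

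For a finite set $E$, an $E$--cube is a functor on the poset of subsets of $E$. The smash product of a family of maps indexed by $E$ is an $E$--cube, and its total fibre is the smash product of their fibres.

We use two standard facts about the Koszul complex on a sequence of elements of a commutative ring. An invertible linear substitution in the sequence does not change the complex up to isomorphism. If part of the sequence is regular, then we may divide the ring by that part and omit it without changing the homology.

\subsection{Technical results}\label{Technical results}

Simplicial complexes are finite and nonempty, and the empty set counts as a face. For such a complex $\Delta$ we write $\Sigma\Delta$ for the cofibre of $|\Delta|_{+}\to\Sph$. A \emph{non-edge} is a two-element set of vertices which is not a face. A complex is \emph{flag} if every set of vertices containing no non-edge is a face.

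\begin{lemma}\label{flag} Every nonzero finite spectrum $P$ is, up to suspension, of the form $D(\Sigma\Delta)$, where $\Delta$ is a flag complex in which each vertex lies in a non-edge.
\end{lemma}
\begin{proof} Some suspension of $DP$ is the suspension spectrum of a finite simplicial complex. Let $\Delta$ be its barycentric subdivision, which is flag. If some vertex lay in no non-edge, then $\Delta$ would be a cone and $P$ would be zero.
\end{proof}

\begin{lemma}\label{totalfibre} Let $\Delta$ have vertex set $E$. Let $\Sph_{\Delta}$ be the $E$--cube with value $\Sph$ on faces, value zero on other subsets and identity maps between faces. The total fibre of $\Sph_{\Delta}$ is $D(\Sigma\Delta)$.
\end{lemma}
\begin{proof} The dual of the total fibre is the cofibre of the map to $\Sph$ from the colimit of the contravariant diagram $D\Sph_{\Delta}$ on nonempty subsets of $E$. This diagram is the left Kan extension of the constant diagram $\Sph$ on the nonempty faces. Its colimit is therefore $|\Delta|_{+}$.
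\end{proof}

Fix a prime $p$. For a finite spectrum $Y$ put
\[
\kappa(Y):=d_{p}(K^{*}(Y))+\dim_{\Fp}\{x\in K^{*}(Y):px=0\},
\]
so that $K^{*}(Y;\Z/p)$ has order $p^{\kappa(Y)}$.

\begin{lemma}\label{kappa} The number $\kappa(Y)$ depends only on the $MU$--module $F(Y,MU)$. It is additive for wedges and multiplicative for smash products, and
\[
d_{p}(K^{*}(Y))\leqslant\kappa(Y)\leqslant\dim H^{*}(Y;\Fp).
\]
\end{lemma}
\begin{proof} The first claim follows from the Conner--Floyd theorem. Additivity and the left inequality are immediate, and the right inequality comes from the Atiyah--Hirzebruch spectral sequence. Since $KU_{*}$ is a graded principal ideal domain, $F(Y,KU)$ is a wedge of suspensions of modules $KU$ and $KU/n$ with $n$ a prime power. Multiplicativity can be checked directly on these.
\end{proof}

\section{A cube over a product of spheres}\label{Cube}

Until Section~\ref{Ktheory} we fix a flag complex $\Delta$ in which each vertex lies in a non-edge. Let $E$ be its set of vertices and $N$ its set of non-edges. For $e\in E$ put
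\[
N_{e}:=\{v\in N:e\in v\},\qquad k_{e}:=|N_{e}|\geqslant 1.
\]

\begin{definition}\label{defZ} Let
\[
B:=\prod_{v\in N}S^{2},\qquad S_{e}:=\bigwedge_{v\in N_{e}}S^{2}\cong S^{2k_{e}},
\]
and let $q_{e}\co B\to S_{e}$ be the projection to the factors in $N_{e}$ followed by the collapse. Regard $q_{e}$ as a map $\Sph\to S_{e}$ of constant spectra over $B$, and let $\mathcal{Z}_{e}$ be its fibre. Define
\[
Z_{\Delta}:=\int_{B}\bigwedge_{e\in E}\mathcal{Z}_{e}.
\]
\end{definition}

Thus $Z_{\Delta}$ is the total fibre of the strictly commutative $E$--cube of based spaces
\[
C(I):=B_{+}\wedge\bigwedge_{e\in I}S_{e},
\]
regarded as a cube of spectra. The map $C(I)\to C(I\cup\{e\})$ sends $(b,y)$ to $(b,y,q_{e}(b))$.

\begin{proposition}\label{retractofZ} The spectrum $\Sigma^{2|N|}D(\Sigma\Delta)$ is a retract of $Z_{\Delta}$.
\end{proposition}
\begin{proof} Each $v\in N$ is a set with two elements. Define a $v$--cube, that is, a square, by
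\[
C_{v}(J):=S^{2}_{+}\wedge\bigwedge_{e\in J}S^{2}\qquad(J\subseteq v),
\]
with structure maps $(b,y)\mapsto(b,y,b)$. Regrouping the smash factors gives an isomorphism of $E$--cubes
\[
C(I)\cong\bigwedge_{v\in N}C_{v}(I\cap v).
\]

Let $\bar{C}_{v}$ be the square with value $S^{2}$ on the three proper subsets of $v$, identity maps between these, and value a point on $v$. There is a strict map $C_{v}\to\bar{C}_{v}$. On the empty set it is the based map $S^{2}_{+}\to S^{2}$ which is the identity on $S^{2}$, and on a singleton it is $(b,y)\mapsto y$.

We claim that this exhibits $\bar{C}_{v}$ stably as a retract of $C_{v}$. Let $F_{J}$ be the square with value $S^{2}$ on the subsets containing $J$ and zero elsewhere. Maps of squares of spectra $F_{J}\to C_{v}$ correspond to stable maps $S^{2}\to C_{v}(J)$, and there is a cofibre sequence
\[
F_{v}\to F_{\emptyset}\to\bar{C}_{v}.
\]
Choose a stable section of $S^{2}_{+}\to S^{2}$, and let $F_{\emptyset}\to C_{v}$ be the corresponding map. Its restriction to $F_{v}$ is an element of the stable homotopy group $\pi_{2}(S^{2}_{+}\wedge S^{4})$, which is zero. We therefore obtain a map $\bar{C}_{v}\to C_{v}$. The composite $\bar{C}_{v}\to C_{v}\to\bar{C}_{v}$ is an equivalence on the empty set by construction. It is then an equivalence on singletons, because the structure maps of $\bar{C}_{v}$ from the empty set to singletons are equivalences. On $v$ there is nothing to check. This proves the claim.

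It follows that the cube $I\mapsto\bigwedge_{v}\bar{C}_{v}(I\cap v)$ is a retract of $C$. Its value is $S^{2|N|}$ if $I$ contains no non-edge and a point otherwise. As $\Delta$ is flag, this cube is $\Sigma^{2|N|}\Sph_{\Delta}$. Now take total fibres and apply Lemma~\ref{totalfibre}.
\end{proof}

\begin{definition}\label{defKos} Let $A:=\Z[x_{v}:v\in N]/(x_{v}^{2}:v\in N)$ and let $m_{e}:=\prod_{v\in N_{e}}x_{v}$. We write $\Kos_{\Delta}$ for the Koszul complex over $A$ on the elements $m_{e}$ with $e\in E$.
\end{definition}

\begin{lemma}\label{cohomologybound} We have $\dim H^{*}(Z_{\Delta};\Fp)\leqslant\dim H_{*}(\Kos_{\Delta}\otimes\Fp)$.
\end{lemma}
\begin{proof} Identify $A$ with $H^{*}(B;\Z)$. The reduced cohomology of $C(I)$ is a shifted copy of $A$, and the structure map in the direction $e$ induces multiplication by $m_{e}$. Filtering the total fibre by $|I|$ gives a finite spectral sequence converging to $H^{*}(Z_{\Delta};\Fp)$, whose first page is the complex $\Kos_{\Delta}\otimes\Fp$.
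\end{proof}

\section{Quotients of spin groups by tori}\label{Spin}

We now look for a homogeneous bundle over $B$ that has a suspension of $\mathcal{Z}_{e}$ as a fibrewise retract. Principal bundles are a convenient source of homogeneous spaces, but their fibres have many more cells than we want. The next lemma deals with this. Its point is that, once the base has an extra factor $S^{2}$, we need only split off the clutching map. No compatibility with the multiplication of the structure group is required.

\subsection{A splitting lemma}\label{A splitting lemma}

Let $\Gamma$ be a compact Lie group, let $Y=S^{2k}$ and let $\sigma\co Y\wedge S^{1}\to\Gamma$ be a based map. Take the principal $\Gamma$--bundle over $Y\wedge S^{2}$ with clutching map $\sigma$, and pull it back to $Y\times S^{2}$. Let $Q$ be the total space, regarded as a bundle over $Y$. Let $q\co\Sph\to Y$ be the map of constant spectra over $Y$ given by the identity of $Y$, and let $\mathcal{Z}$ be its fibre.

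\begin{lemma}\label{splitting} Suppose there is a map $\rho\co\Gamma\to S^{2k+1}$ such that the degree of $\rho\circ\sigma$ is a power of $2$ up to sign. Then, after inverting $2$, the spectrum $\Sigma^{2}\mathcal{Z}$ is a retract of $\Sph_{Y}[Q]$ over $Y$.
\end{lemma}
\begin{proof} Write $M:=\Sigma^{\infty}\Gamma_{+}$, with product $\mu$ and unit $u\co\Sph\to M$. For a based space $W$ we use the natural stable splitting $W_{+}\simeq\Sph\vee W$. Let $\bar{\sigma}\co Y\wedge S^{1}\to M$ be the stabilization of $\sigma$ followed by the inclusion of the reduced summand, and put
\[
\ell:=\mu\circ(\bar{\sigma}\wedge M)\co Y\wedge S^{1}\wedge M\to M.
\]

Divide $S^{2}$ into two hemispheres. This describes the fibre of $Q$ over $y\in Y$, continuously in $y$, as the homotopy pushout of
\[
\Gamma\xleftarrow{\ \operatorname{pr}\ }S^{1}\times\Gamma\xrightarrow{\ \mu_{y}\ }\Gamma,\qquad\mu_{y}(t,g):=\sigma(y\wedge t)g.
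\]
The stable fibre of $\operatorname{pr}_{+}$ is $S^{1}\wedge M$. Hence $\Sph_{Y}[Q]$ is the cofibre of the map $\phi\co S^{1}\wedge M\to M$ over $Y$ obtained by restricting the maps $(\mu_{y})_{+}$ to this fibre.

To identify $\phi$, consider the composite
\[
Y_{+}\wedge S^{1}\to(Y\times S^{1})_{+}\to(Y\wedge S^{1})_{+}\xrightarrow{\ \sigma_{+}\ }M.
\]
Its component in the summand $\Sph$ of $M$ is zero. Its component in the reduced summand is the collapse $Y_{+}\wedge S^{1}\to Y\wedge S^{1}$ followed by $\sigma$. Therefore
\[
\phi\simeq\ell\circ(q\wedge S^{1}\wedge M).
\]

Now invert $2$. Rescaling $\rho$ gives a stable map $\bar{\rho}\co M\to Y\wedge S^{1}$ with $\bar{\rho}\circ\bar{\sigma}\simeq 1$. As $Y\wedge S^{1}$ is invertible, there is a map $r\co M\to\Sph$ such that
\[
\bar{\rho}\circ\ell\simeq Y\wedge S^{1}\wedge r.
\]
Since $\ell\circ(Y\wedge S^{1}\wedge u)\simeq\bar{\sigma}$, we have $r\circ u\simeq 1$. These formulae show that the following diagram of spectra over $Y$ commutes up to homotopy.
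\[
\xymatrix@C=1.6cm{S^{1}\ar[r]^{S^{1}\wedge u}\ar[d]_{q\wedge S^{1}}&S^{1}\wedge M\ar[r]^{S^{1}\wedge r}\ar[d]^{\phi}&S^{1}\ar[d]^{q\wedge S^{1}}\\
Y\wedge S^{1}\ar[r]_{\bar{\sigma}}&M\ar[r]_{\bar{\rho}}&Y\wedge S^{1}}
\]
Choose homotopies in the two squares and take vertical cofibres. This gives maps
\[
\Sigma^{2}\mathcal{Z}\to\Sph_{Y}[Q]\to\Sigma^{2}\mathcal{Z}.
\]
Their composite is an equivalence because the composites along both rows are equivalences.
\end{proof}

\subsection{The homogeneous space}\label{The homogeneous space}

Let $n\geqslant 2$ and write $(S^{2})^{n}=SU(2)^{n}/T^{n}$. The isotropy representation $T^{n}\to SO(2n)$ rotates the $i$th plane by the square of the $i$th coordinate. It therefore lifts to a homomorphism
\[
\lambda\co T^{n}\to\Spin(2n).
\]
The associated principal bundle $SU(2)^{n}\times_{T^{n}}\Spin(2n)$ is the spin frame bundle of $(S^{2})^{n}$. Let $\rho\co\Spin(2n)\to S^{2n-1}$ be the orbit map of a unit vector.

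\begin{lemma}\label{frame} The spin frame bundle of $(S^{2})^{n}$ is pulled back along the collapse $(S^{2})^{n}\to S^{2n}$ from a bundle whose clutching map $\sigma$ satisfies $\deg(\rho\circ\sigma)=\pm 2^{n}$.
\end{lemma}
\begin{proof} If $W$ is a closed oriented hypersurface in $\Real^{m+1}$, then $W\times\Real^{3}$ embeds as an open subset of $\Real^{m+3}$. So $W\times S^{2}$ is a hypersurface in $\Real^{m+3}$. By induction $(S^{2})^{n}$ is a hypersurface in $\Real^{2n+1}$, and its tangent bundle is pulled back from $S^{2n}$ along the Gauss map. By Hopf's degree theorem the Gauss map factors up to homotopy through the collapse. The spin structure is also pulled back, since it is unique on a simply connected manifold. Finally, $\deg(\rho\circ\sigma)$ is, up to sign, the Euler number of the vector bundle over $S^{2n}$ with clutching map $\sigma$. This is the Euler characteristic $2^{n}$ of $(S^{2})^{n}$.
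\end{proof}

\begin{definition}\label{defGT} Put
\[
G:=SU(2)^{N\sqcup E}\times\prod_{e\in E}\Spin(2k_{e}+2).
\]
Let $T$ be the diagonal torus of $SU(2)^{N\sqcup E}$. We embed $T$ in $G$ by the inclusion on the first factor. On the factor indexed by $e$ we use the projection to the $k_{e}+1$ coordinates in $N_{e}\sqcup\{e\}$ followed by $\lambda$.
\end{definition}

The following statement, together with Lemma~\ref{flag}, proves Theorem~\ref{IntroOdd}.

\begin{theorem}\label{MainOdd} After inverting $2$, the spectrum $\Sigma^{2|N|+2|E|}D(\Sigma\Delta)$ is a retract of $(G/T)_{+}$.
\end{theorem}
\begin{proof} Projection to the first factor makes $G/T$ a bundle over $(S^{2})^{N\sqcup E}=B\times(S^{2})^{E}$. It is the fibre product, over $e\in E$, of the pullbacks of the spin frame bundles of the manifolds $(S^{2})^{N_{e}}\times S^{2}_{e}$. Here $S^{2}_{e}$ is the factor indexed by $e$. By Lemma~\ref{frame} the bundle indexed by $e$ is pulled back along
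\[
q_{e}\times 1\co B\times S^{2}_{e}\to S_{e}\times S^{2}
\]
from a bundle $Q_{e}$ to which Lemma~\ref{splitting} applies, with $Y=S_{e}$.

The sphere $S^{2}_{e}$ occurs in only one of these bundles. As a bundle over $B$ alone, $G/T$ is therefore the fibre product of the bundles $q_{e}^{*}Q_{e}$, and so
\[
\Sph_{B}[G/T]\simeq\bigwedge_{e\in E}q_{e}^{*}\Sph_{S_{e}}[Q_{e}].
\]
The pullback along $q_{e}$ of the spectrum $\mathcal{Z}$ of Lemma~\ref{splitting} is $\mathcal{Z}_{e}$. Thus, after inverting $2$, the spectrum $\bigwedge_{e}\Sigma^{2}\mathcal{Z}_{e}$ is a retract of $\Sph_{B}[G/T]$. Applying $\int_{B}$ shows that $\Sigma^{2|E|}Z_{\Delta}$ is a retract of $(G/T)_{+}$, and Proposition~\ref{retractofZ} completes the proof.
\end{proof}

\section{Bundles of isometries}\label{Isometries}

For a Hermitian bundle $W$ over a space, let $\mathcal{L}(W,\Complex^{n})$ be the bundle of isometries from the fibres of $W$ to $\Complex^{n}$. Chern classes are taken in $MU$--cohomology. The next lemma is a fibrewise form of the standard presentation of the cohomology of a Grassmannian.

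\begin{lemma}\label{StiefelKoszul} Let $W$ have rank $k\leqslant n$. There is an equivalence of $MU$--modules over the base
\[
F(\Sph[\mathcal{L}(W,\Complex^{n})],MU)\simeq\bigwedge_{j=n-k+1}^{n}MU/c_{j}(-W),
\]
where the smash product is over $MU$.
\end{lemma}
\begin{proof} It suffices to treat the universal bundle over $BU(k)$. The total space of $\mathcal{L}(W,\Complex^{n})$ is then equivalent to $G_{k}(\Complex^{n})$. Write $\mathcal{A}$ for the left side, which is a commutative $MU$--algebra over $BU(k)$. On the Grassmannian $W$ has a complement of rank $n-k$, so $c_{j}(-W)$ vanishes there for $j>n-k$. The unit $MU\to\mathcal{A}$ therefore extends over each $MU/c_{j}(-W)$. Multiplying these extensions gives a map from the right side to $\mathcal{A}$. Let $\mathcal{C}$ be its cofibre.

The fibres of $\mathcal{C}$ are finite $MU$--modules, so it is enough to show that $\mathcal{C}':=H\Z\wedge_{MU}\mathcal{C}$ is zero. The ordinary Chern classes $c_{j}(-W)$ with $n-k<j\leqslant n$ form a regular sequence in $H^{*}(BU(k))$. After extending scalars to $H\Z$, our map therefore induces on sections the standard isomorphism
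\[
H^{*}(BU(k))/(c_{n-k+1}(-W),\ldots,c_{n}(-W))\to H^{*}(G_{k}(\Complex^{n})).
\]
So the spectrum of sections of $\mathcal{C}'$ is zero. The fibre of $\mathcal{C}'$ has only finitely many nonzero homotopy groups. If there were any, then the highest would also be a homotopy group of the spectrum of sections, since $BU(k)$ is simply connected. Hence $\mathcal{C}'$ is zero.
\end{proof}

Return to the complex $\Delta$. Write $B=SU(2)^{N}/T$, where $T$ now denotes the diagonal torus of $SU(2)^{N}$. Let $L_{v}$ denote the $v$th coordinate character of $T$ and also the associated line bundle over $B$. Put $W_{e}:=\bigoplus_{v\in N_{e}}L_{v}$.

\begin{definition}\label{defXY} Let $X_{\Delta}$ be the fibre product over $B$ of the bundles $\mathcal{L}(W_{e},\Complex^{2k_{e}-1})$ with $e\in E$. Let $Y_{\Delta}$ be the fibre product over $B$ of the sphere bundles $S(W_{e})$.
\end{definition}

The space $X_{\Delta}$ is homogeneous. Indeed, $X_{\Delta}=G/H$ for
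\begin{equation}\label{GH}
G=SU(2)^{N}\times\prod_{e\in E}U(2k_{e}-1),\qquad H=T\times\prod_{e\in E}U(k_{e}-1).
\end{equation}
Here $H$ maps to the first factor by the inclusion of $T$. It maps to $U(2k_{e}-1)$ by the sum of $W_{e}$ and the standard representation of $U(k_{e}-1)$. Define a wedge of spheres
\[
\Theta:=\bigwedge_{e\in E}\ \bigwedge_{j=k_{e}+1}^{2k_{e}-1}(S^{0}\vee S^{2j-1}).
\]

\begin{theorem}\label{MainMU} There are equivalences of $MU$--modules
\[
F((X_{\Delta})_{+},MU)\simeq F(Z_{\Delta}\wedge\Theta,MU),\qquad F((Y_{\Delta})_{+},MU)\simeq F(Z_{\Delta},MU).
\]
\end{theorem}
\begin{proof} Let $t_{v}:=c_{1}(L_{v})\in MU^{2}(B)$. Up to sign this is the class of the projection of $B$ to its $v$th factor, and $t_{v}^{2}=0$. Hence $\prod_{v\in N_{e}}t_{v}$ is the class of $q_{e}$ up to sign, and
\[
MU\Big/\prod_{v\in N_{e}}t_{v}\simeq F(\mathcal{Z}_{e},MU).
\]
The total Chern class of $-W_{e}$ is $\prod_{v\in N_{e}}(1-t_{v})$. Thus $c_{k_{e}}(-W_{e})=\pm\prod_{v\in N_{e}}t_{v}$ and $c_{j}(-W_{e})=0$ for $j>k_{e}$. Lemma~\ref{StiefelKoszul} now gives
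\[
F(\Sph_{B}[\mathcal{L}(W_{e},\Complex^{2k_{e}-1})],MU)\simeq F\Bigl(\mathcal{Z}_{e}\wedge\bigwedge_{j=k_{e}+1}^{2k_{e}-1}(S^{0}\vee S^{2j-1}),MU\Bigr).
\]
Similarly the Thom isomorphism gives
\[
F(\Sph_{B}[S(W_{e})],MU)\simeq MU/c_{k_{e}}(W_{e})\simeq F(\mathcal{Z}_{e},MU).
\]
In each case, smash these equivalences together over $e\in E$ and take sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroMU}] Dualizing the first equivalence over $MU$ gives $MU\wedge(G/H)_{+}\simeq MU\wedge Z_{\Delta}\wedge\Theta$. Since $S^{0}$ is a retract of $\Theta$, the result follows from Proposition~\ref{retractofZ} and Lemma~\ref{flag}.
\end{proof}

\section{Obstructions to collapse in $K$--theory}\label{Ktheory}

We first choose a complex $\Delta$ for which $K$--theory is much smaller than Koszul homology. Fix a prime $p$ and put
\[
\tau(\Delta):=\dim H_{*}(\Kos_{\Delta}\otimes\Fp),\qquad l(\Delta):=\sum_{e\in E}k_{e}.
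\]

\begin{lemma}\label{gap} For every $c\geqslant 1$ there is a flag complex $\Delta$, with each vertex in a non-edge, such that
\[
\tau(\Delta)>2c\,(l(\Delta)+1)\,\kappa(Z_{\Delta}).
\]
\end{lemma}
\begin{proof} Let $P$ be the cofibre of the Adams self-map of the mod $p$ Moore spectrum \cite{Adams}. Then $K^{*}(P)=0$, whereas $H^{*}(P;\Fp)\neq 0$. By Lemma~\ref{flag} and Proposition~\ref{retractofZ} there is a complex $\Delta_{1}$ with $Z_{\Delta_{1}}\simeq\Sigma^{s}P\vee Z'$ for some finite spectrum $Z'$. Lemmas~\ref{kappa} and~\ref{cohomologybound} give
\[
\kappa(Z_{\Delta_{1}})=\kappa(Z')\leqslant\dim H^{*}(Z';\Fp)<\dim H^{*}(Z_{\Delta_{1}};\Fp)\leqslant\tau(\Delta_{1}).
\]
Let $\Delta$ be the join of $r$ copies of $\Delta_{1}$. This is a flag complex whose sets of vertices and non-edges are the disjoint unions of those of the copies. Hence $Z_{\Delta}=Z_{\Delta_{1}}^{\wedge r}$ and $\Kos_{\Delta}=\Kos_{\Delta_{1}}^{\otimes r}$. It follows that
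\[
\tau(\Delta)=\tau(\Delta_{1})^{r},\qquad\kappa(Z_{\Delta})=\kappa(Z_{\Delta_{1}})^{r},\qquad l(\Delta)=r\,l(\Delta_{1}).
\]
The required inequality holds when $r$ is large.
\end{proof}

We shall combine this with the following consequence of the universal coefficient theorem. If $C$ is a complex of finitely generated free abelian groups in degrees $0,\ldots,l$, then for some $i$ we have
\begin{equation}\label{pigeonhole}
d_{p}(H_{i}(C))\geqslant\frac{\dim H_{*}(C\otimes\Fp)}{2(l+1)}.
\end{equation}

\subsection{Hodgkin's spectral sequence}\label{Hodgkin}

\begin{proposition}\label{Tor} For the groups in \eqref{GH} we have
\[
\Tor^{R(G)}_{*}(R(H),\Z)\cong H_{*}(\Kos_{\Delta}\otimes\Lambda),
\]
where $\Lambda$ is an exterior algebra with zero differential on $\sum_{e}(k_{e}-1)$ generators of degree one.
\end{proposition}
\begin{proof} Recall that $R(SU(2))=\Z[\Complex^{2}-2]$ and that
\[
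R(U(n))=\Z[\gamma_{1},\ldots,\gamma_{n}][(1+\gamma_{1}+\ldots+\gamma_{n})^{-1}],
\]
where $\gamma_{j}$ is the $j$th elementary symmetric function of the weights of $\Complex^{n}$, each diminished by $1$. These generators, taken for all factors of $G$, form a regular sequence generating the augmentation ideal of $R(G)$. So $\Tor$ is the Koszul homology of their images in $R(H)$.

Put $x_{v}:=L_{v}-1$. The generator of the $v$th copy of $R(SU(2))$ maps to $L_{v}^{-1}x_{v}^{2}$. These images form a regular sequence, and dividing by them replaces $R(T)$ with $A$.

Fix $e$ and write $k=k_{e}$. Let $\gamma'_{1},\ldots,\gamma'_{k-1}$ be the generators for the factor $U(k-1)$ of $H$, and put $\gamma'(t):=1+\sum_{j}\gamma'_{j}t^{j}$. The generators for $U(2k-1)$ map to the coefficients of $t,\ldots,t^{2k-1}$ in
\[
\gamma'(t)\prod_{v\in N_{e}}(1+x_{v}t)-1.
\]
Multiply this expression by $h(t):=\prod_{v\in N_{e}}(1-x_{v}t)$, which is the inverse of $\prod_{v}(1+x_{v}t)$ in $A[t]$. On the coefficients in question this is a unitriangular substitution, and it replaces them with the coefficients of $\gamma'(t)-h(t)$. Writing $h(t)=\sum_{j}h_{j}t^{j}$, the new sequence is
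\[
\gamma'_{1}-h_{1},\ \ldots,\ \gamma'_{k-1}-h_{k-1},\ \pm m_{e},\ \underbrace{0,\ldots,0}_{k-1}.
\]
The first $k-1$ terms, taken for all $e$, form a regular sequence. Dividing by them eliminates the variables $\gamma'_{j}$ and leaves the ring $A$, because $1+h_{1}+\ldots+h_{k-1}$ is already a unit in $A$. The remaining terms give $\Kos_{\Delta}\otimes\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroHodgkin}] Choose $\Delta$ as in Lemma~\ref{gap} and define $G$ and $H$ by \eqref{GH}. Then $\pi_{1}(G)$ is free abelian and $H$ is connected. Let $\theta$ be the rank of $\Lambda$, which is also the number of spheres in $\Theta$. By Theorem~\ref{MainMU} and Lemma~\ref{kappa},
\[
d_{p}(K^{*}(G/H))\leqslant\theta\,\kappa(Z_{\Delta}).
\]
The complex $\Kos_{\Delta}\otimes\Lambda$ lies in degrees $0,\ldots,l(\Delta)$, and its mod $p$ homology has dimension $\theta\,\tau(\Delta)$. By Proposition~\ref{Tor} and \eqref{pigeonhole} there is an $i$ with
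\[
d_{p}\bigl(\Tor_{i}^{R(G)}(R(H),\Z)\bigr)\geqslant\frac{\theta\,\tau(\Delta)}{2(l(\Delta)+1)}>c\,\theta\,\kappa(Z_{\Delta}).
\]
This proves the inequality. If the spectral sequence collapsed at $p$, then each $\Tor_{i}$ would be $p$--locally a subquotient of $K^{*}(G/H)$, which the inequality forbids.
\end{proof}

\subsection{Isometries between representations}\label{Equivariant}

The space $Y_{\Delta}$ can be recovered from a single space of isometries by taking fixed points and then orbits. This gives our last result.

\begin{proof}[Proof of Theorem~\ref{IntroIsometries}] Fix any prime $p$ and choose $\Delta$ as in Lemma~\ref{gap} with $c=1$. The complex $\Kos_{\Delta}$ has length $|E|\leqslant l(\Delta)$. By Theorem~\ref{MainMU}, Lemma~\ref{kappa} and \eqref{pigeonhole} there is an $i$ such that
\begin{equation}\label{Ygap}
d_{p}(H_{i}(\Kos_{\Delta}))>d_{p}(K^{*}(Y_{\Delta})).
\end{equation}

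List the representations $L_{v}\oplus L_{v}$ for $v\in N$ and $W_{e}$ for $e\in E$ as $U_{1},\ldots,U_{d}$. The torus $T$ acts freely on $\prod_{j}S(U_{j})$ with quotient $Y_{\Delta}$. Let $G:=T\times S^{1}$, let $\zeta$ be the standard character of $S^{1}$, and put
\[
V_{0}:=\bigoplus_{j=1}^{d}\zeta^{j},\qquad V_{1}:=\bigoplus_{j=1}^{d}\zeta^{j}\otimes U_{j}.
\]
Then $\Ell^{S^{1}}=\prod_{j}S(U_{j})$.

We localize at the prime ideal $\mathfrak{p}$ of $R(G)=R(T)[\zeta^{\pm 1}]$ generated by $p$ and the elements $x_{v}=L_{v}-1$. Let $\mathcal{O}$ be the localization of $\Z[\zeta^{\pm 1}]$ at $(p)$, a discrete valuation ring with uniformizer $p$. If $M$ is an $R(T)$--module on which each $x_{v}$ acts nilpotently, then
\[
M[\zeta^{\pm 1}]_{\mathfrak{p}}=M\otimes_{\Z}\mathcal{O}.
\]

A closed subgroup of $G$ not containing $S^{1}$ is annihilated by some character $\chi$ that is nontrivial on $S^{1}$, and then $\chi-1\notin\mathfrak{p}$. Segal's localization theorem \cite[Proposition 4.1]{Segal} therefore gives
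\[
K_{G}^{*}(\Ell)_{\mathfrak{p}}\cong K_{G}^{*}\Bigl(\prod_{j}S(U_{j})\Bigr)_{\mathfrak{p}}\cong K^{*}(Y_{\Delta})\otimes_{\Z}\mathcal{O}.
\]

On the algebraic side, let $r(z)$ be the remainder of $f_{V_{1}}(z)$ modulo $f_{V_{0}}(z)=\prod_{j}(z-\zeta^{j})$. The Vandermonde matrix of $\zeta,\ldots,\zeta^{d}$ is invertible at $\mathfrak{p}$. We may thus replace the coefficients of $r$ with the values
\[
r(\zeta^{j})=f_{V_{1}}(\zeta^{j})=\prod_{j'=1}^{d}\ \prod_{\chi}(\zeta^{j}-\zeta^{j'}\chi),
\]
where $\chi$ runs over the weights of $U_{j'}$ with multiplicity. The factors with $j'\neq j$ are units at $\mathfrak{p}$. Up to units, the new sequence therefore consists of the elements $x_{v}^{2}$ for $v\in N$ and $\prod_{v\in N_{e}}x_{v}$ for $e\in E$. The elements $x_{v}^{2}$ form a regular sequence, so
\[
H_{i}(\Kos(V_{0},V_{1}))_{\mathfrak{p}}\cong H_{i}(\Kos_{\Delta})\otimes_{\Z}\mathcal{O}.
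\]
By \eqref{Ygap} this $\mathcal{O}$--module needs more generators than $K_{G}^{*}(\Ell)_{\mathfrak{p}}$. As $\mathcal{O}$ is a principal ideal domain, it cannot be a subquotient of that module.
\end{proof}

\section{The prime $2$---a question}\label{Two}

Proposition~\ref{retractofZ} is integral, and the proof of Lemma~\ref{splitting} is integral whenever $\rho\circ\sigma$ has degree $\pm 1$. The prime $2$ enters only through the Euler number in Lemma~\ref{frame}. It cannot be removed by choosing a different vector bundle, because a vector bundle over $S^{n}$ has vanishing top Stiefel--Whitney class unless $n$ is $1$, $2$, $4$ or $8$ \cite{Milnor}. The bundles of Section~\ref{Isometries} avoid this difficulty, as they are not pulled back from spheres. They are twisted by the line bundles $L_{v}$ instead, and we used the complex orientation of $MU$ to undo that twisting. The following therefore remains open.

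\begin{question} Is every finite $2$--local spectrum, up to suspension, a retract of the $2$--localized suspension spectrum of a compact homogeneous space?
\end{question}

\end{document}
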